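\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmIntr}{Theorem}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\def\bC{\mathbb C}\def\bG{\mathbb G}\def\bP{\mathbb P}\def\bQ{\mathbb Q}\def\bZ{\mathbb Z}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cH{\mathcal H}
\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cR{\mathcal R}\def\cT{\mathcal T}
\def\ocR{\overline{\mathcal R}}\def\ocM{\overline{\mathcal M}}
\def\fR{\mathfrak R}\def\fm{\mathfrak m}\def\fsl{\mathfrak{sl}}\def\fso{\mathfrak{so}}
\def\tC{\widetilde C}\def\tS{\widetilde S}\def\tW{\widetilde W}\def\tN{\widetilde{\mathcal N}}
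\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\title[Prym curves of genus ten]{The moduli space of Prym curves of genus ten is not of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the moduli space $\cR_{10}$ of \'etale double covers of curves of genus $10$ is not of general type. From linear sections of the orthogonal Grassmannian $OG(2,7)$ we construct a divisor swept out by pencils of canonical degree zero, and we show that their class is nef. This gives a sharp inequality for the class of every effective divisor on $\ocR_{10}$.
\end{abstract}

\maketitle

\section{Introduction}

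A connected \'etale double cover $\tC\to C$ of a smooth complex curve of genus $g$ determines a principally polarized abelian variety of dimension $g-1$, its Prym variety. The moduli space $\cR_g$ of these covers thus links the moduli of curves with those of abelian varieties. Its birational type has been studied at least since Donagi \cite{do} deduced the unirationality of $\cA_5$ from that of $\cR_6$.

The space $\cR_g$ is unirational for $g\le7$, and Farkas and Verra proved that it is uniruled for $g=8$ and $g=9$ (see \cite{fv8,fv9} and the references there). It is of general type for $g\ge13$. This is due to Farkas and Ludwig \cite{fl} for $g=14$ and $g\ge17$, to Bruns \cite{br} for $g=15$, to Farkas, Jensen and Payne \cite{fjp} for $g=13$, and to Farkas \cite{fa} for $g=16$. Moreover $\cR_{12}$ has non-negative Kodaira dimension \cite{fl}. These works leave open whether $\cR_g$ is of general type for $g=10,11,12$.

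The question is one about effective divisors on the compactification $\ocR_g$. The classes of many geometric divisors are known, for instance those in \cite{fl} and the divisors of Prym semicanonical pencils of Maestro P\'erez and Rojas \cite{mr}. One would like to know whether some further divisor could make the canonical class big.

We show that in genus $10$ there is no such divisor. The obstruction comes from the following family of pencils.

\begin{thmIntr}\label{thmA}
There is an irreducible divisor $\cD\subset\cR_{10}$ whose general point $\tC\to C$ is the restriction of a double cover of surfaces $\tS\to S$ such that:
\begin{enumerate}[\rm(i)]
\item $\tS$ is a smooth linear section of $OG(2,7)$, and the covering involution has $20$ fixed points;
\item $S\subset\bP^9$ is a canonical surface with $20$ nodes, $K_S^2=28$ and $\chi(\cO_S)=11$;
\item $|C|$ is a base point free pencil on $S$.
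\end{enumerate}
\end{thmIntr}

\begin{thmIntr}\label{thmB}
The moduli space $\ocR_{10}$ is not of general type. More precisely, if
\[
a\lambda-b_0'\delta_0'-b_0''\delta_0''-b_0^{ram}\delta_0^{ram}-\cdots\in\Pic(\ocR_{10})_\bQ
\]
is the class of an effective divisor, then
\[
a\ \ge\ 5b_0'+b_0^{ram}.
\]
\end{thmIntr}

The inequality is sharp. The divisor of curves on K3 surfaces has class $7\lambda-\delta_0-\cdots$ on $\ocM_{10}$ by \cite{fp}, so its pullback has $(a,b_0',b_0^{ram})=(7,1,2)$. The canonical class, with coefficients $(13,2,3)$, lies on the same supporting hyperplane. We do not decide whether it is pseudoeffective, so the uniruledness of $\cR_{10}$ remains open.

The strategy of sweeping out a divisor by rational curves of non-positive canonical degree is due to Farkas and Verra. They applied it to $\ocR_9$ in \cite{fv9}, and to $\ocM_{16}$ in \cite{fv20,fv26}, first to exclude general type and then to prove uniruledness. The use of rank two bundles to place canonical curves in Grassmannians goes back to Mukai \cite{mu}. The two covers in our construction, of degrees two and three, are projectivized instances of the shared nilpotent orbits of Brylinski and Kostant \cite{bk}.

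We prove Theorem~\ref{thmA} in Section~\ref{secA} by deforming an example built from an \'etale triple cover of a curve of genus $4$. Theorem~\ref{thmB} is proved in Section~\ref{secB}. There we place the pencils in a smooth stack that also contains their possibly unstable members, and we control their intersection with $\cD$ by a divisibility argument. No computer calculation is used.

\section{Preliminaries}

\subsection{The moduli space \texorpdfstring{$\ocR_{10}$}{R10}}

We identify an \'etale double cover with a pair $(C,\eta)$, where $\eta$ is a line bundle of order two. Divisor classes are taken on the smooth Deligne--Mumford stack of admissible double covers, rigidified along the covering involution \cite{acv}. Its coarse space is $\ocR_{10}$.

The rational Picard group is generated by the Hodge class $\lambda$ of the base curves and by the boundary classes \cite{pu,fl}. Three boundary divisors lie over the locus of irreducible nodal curves. At their general points the covering curve is:
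\begin{itemize}
\item for $\Delta_0'$, irreducible with two conjugate nodes;
\item for $\Delta_0''$, the union of two components meeting at two conjugate nodes;
\item for $\Delta_0^{ram}$, irreducible with one node, whose branches are preserved by the involution.
\end{itemize}
At the general point of any other boundary divisor, the covering curve is reducible with two nodes. By \cite[Section 1]{fl}, the class $\delta_0$ pulls back to $\delta_0'+\delta_0''+2\delta_0^{ram}$, and
\begin{equation}\label{can}
K_{\ocR_{10}}=13\lambda-2(\delta_0'+\delta_0'')-3\delta_0^{ram}-\cdots.
\end{equation}
The dots always stand for the remaining boundary classes.

\subsection{Prym curves on the variety of tangent lines to a quadric}\label{setup}

Let $V$ be a vector space of dimension $6$ with a nondegenerate quadratic form $q$. Let $G=G(2,V)\subset\bP^{14}$, and let $\cE$ be the dual of its tautological subbundle. We regard $q$ as a section of $\Sym^2\cE$ and put
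\[
W=\{\det q=0\},\qquad W_0=\{q=0\},\qquad W^\circ=W\setminus W_0 .
\]
The variety $W$ is a normal quadric section of $G$, of dimension $7$ and degree $28$, with $\omega_W=\cO_W(-4)$. Both $W^\circ$ and $W_0$ are smooth. The dimension of $W_0$ is $5$, and its degree is $4c_1(\cE)^6c_2(\cE)=20$.

Let $\tW=OG(2,7)$ be the variety of isotropic planes in $V\oplus\bC$ for the form $q-z^2$. It satisfies $\omega_{\tW}=\cO(-4)$. Projection to $V$ identifies $W$ with the quotient of $\tW$ by the involution $\iota\colon z\mapsto-z$, and the fixed locus with $W_0$. Over $W^\circ$ this is the \'etale double cover associated with the line bundle $\cE^\vee/\ker q$, whose square is trivialized by $q$.

Let $\bG$ be the Grassmannian of $9$-planes $\Lambda\subset\bP^{14}$, of dimension $50$. We write $\widehat\Lambda\subset\wedge^2V$ for the underlying vector space. Let $\cH$ be the open subscheme of the flag Hilbert scheme consisting of the pairs $(C,\Lambda)$ such that:
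\begin{itemize}
\item $C\subset W^\circ\cap\Lambda$ is a smooth connected curve of genus $10$, canonically embedded in $\Lambda$;
\item $\Lambda$ is transverse to $W^\circ$ along $C$.
\end{itemize}
For such a pair we put $S=W\cap\Lambda$, $E=\cE|_C$ and $\eta=(\cE^\vee/\ker q)|_C$. We have a projection $\rho\colon\cH\to\bG$. On the open set where $\eta\neq\cO_C$ we also have a moduli map $\mu\colon\cH\to\cR_{10}$.

Near $C$, the scheme $S$ is a smooth surface with canonical bundle $\cO(1)$. Hence $N_{C/S}\cong\cO_C$, and there is an exact sequence
\begin{equation}\label{normal}
0\longrightarrow\cO_C\longrightarrow N_{C/W}\longrightarrow(\wedge^2V/\widehat\Lambda)\otimes\omega_C\longrightarrow0 .
\end{equation}
Its coboundary is a map
\[
\epsilon\colon T_\Lambda\bG=(\wedge^2V/\widehat\Lambda)\otimes H^0(\omega_C)\longrightarrow H^1(\cO_C),
\]
which gives the obstruction to following a first order deformation of $\Lambda$ with the curve. The differential $d\rho$ has kernel $H^0(\cO_C)$ and image $\ker\epsilon$. Every component of $\cH$ has dimension at least $50+\chi(\cO_C)=41$. Therefore $\cH$ is smooth of dimension $41$ wherever $\epsilon$ is surjective.

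The transpose $\epsilon^\vee$ takes values in $\widehat\Lambda^\perp\otimes\widehat\Lambda$. We call a point $P\in W\cap\Lambda$ \emph{special} unless $P\in W^\circ$ and $\Lambda$ is transverse to $W^\circ$ at $P$.

\section{Proof of Theorem \ref{thmA}}\label{secA}

The theorem will follow from the existence of one point of $\cH$ with good infinitesimal properties.

\begin{prop}\label{key}
There is a point $h_0=(C,\Lambda)\in\cH$ such that:
\begin{enumerate}[\rm(i)]
\item $\eta\ne\cO_C$, and the natural map $\fso(V)\to H^0(T_W|_C)$ is an isomorphism;
\item $\epsilon$ is surjective, and $\im\epsilon^\vee$ contains no nonzero tensor $k\otimes P$ with $P$ special.
\end{enumerate}
\end{prop}

We proceed in three steps: we construct $h_0$, we prove (i), and we prove (ii).

\subsection{The example}

Let $A=\bC^3$ be the space of column vectors, $A^\vee$ the space of row vectors, and $V=A\oplus A^\vee$. The plane spanned by $(a,\alpha)$ and $(a',\alpha')$ has Pl\"ucker coordinates
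\[
b=\alpha\wedge\alpha'\in A,\qquad n=a\alpha'-a'\alpha\in\End(A),\qquad\beta=a\wedge a'\in A^\vee .
\]
The open set $G^\circ\subset G$ where $n$ has rank two consists of all triples $(b,n,\beta)$ with $n$ of rank two and $\adj(n)=b\beta$. It is a $\bC^*$-bundle over the variety of rank two matrices in $\bP(\End A)$. On $G^\circ$, projection to $A$ identifies $\cE^\vee$ with $\im n$.

For a matrix $M$ put $q_M(a,\alpha)=\alpha Ma$. We will take $q=q_M$ with $M$ invertible. Let $e$ denote the sum of the principal $2\times2$ minors of a matrix, and set
\[
m=nM,\qquad t=\tfrac12\tr m,\qquad\Phi(n)=e(m)-t^2 .
\]
If $(q_{ij})$ is the Gram matrix of $q_M$ on the plane above, then in the basis $a,a'$ of $\im n$ one finds
\begin{equation}\label{gram}
(m-t)|_{\im n}=\begin{pmatrix}q_{12}&q_{22}\\-q_{11}&-q_{12}\end{pmatrix}.
\end{equation}
Thus $\det q_M=\Phi(n)$. Moreover $q_M$ vanishes on a plane of $G^\circ$ if and only if $(m-t)n=0$.

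Let $\cN\subset\bP(\fsl_3)$ be the smooth fivefold of nilpotent matrices of rank two. Away from the matrices of rank one, it is cut out transversally by $e=\det=0$. On $\cN$ put $\xi=\ker n^2/\ker n$. The graded pieces of $\ker n\subset\ker n^2\subset A\otimes\cO$ are $\xi(-1)$, $\xi$ and $\xi(1)$, so
\begin{equation}\label{xi}
\xi^3\cong\cO,\qquad L:=\coker n\cong\xi(1).
\end{equation}

A \emph{Jordan basis} for $n$ is a basis $f_1,f_2,f_3$ of determinant $1$ with $nf_1=0$, $nf_2=f_1$ and $nf_3=f_2$. It is unique up to a cube root of unity and the action of $\exp(xn+yn^2)$, with $x,y\in\bC$. The points $(f_1,n,f_3^\vee)$ therefore form a subvariety $\tN\subset G^\circ$. The map $\tN\to\cN$ is the \'etale cyclic triple cover associated with $\xi$, and its group is the centre of $SL(A)$.

\begin{lem}\label{choice}
There are an invertible matrix $M$, a scalar $c\ne0$ and a $3$-plane $\Pi\subset\bP(\fsl_3)$ such that:
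\begin{enumerate}[\rm(a)]
\item the quadric $Q=\{\Phi=ce\}\subset\bP(\fsl_3)$ is smooth and contains $\Pi$;
\item $\Pi$ contains no matrix of rank one, $B=\Pi\cap\{e=\det=0\}$ is a smooth curve, and $(m-t)n$ vanishes nowhere on $B$;
\item $Z=B\cap\{t=0\}$ is finite, and $\Sym^2A\to H^0(L^2|_Z)$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
Conditions (b) and (c) are open, and a $3$-plane on a smooth six-dimensional quadric follows every small deformation of the quadric. So it suffices to satisfy (a)--(c) with $c=0$. For $M=1$ we have $\Phi=e$ on $\fsl_3$, so $Q$ is smooth for general $M$.

The forms $q_M$ generate $\Sym^2\cE$ on $G^\circ$. By Bertini's theorem, for general $M$ the locus $\{(m-t)n=0\}$ in $\cN$ has dimension at most $2$, and outside it $\cN\cap Q$ is a smooth fourfold. The traceless matrices of rank one form an irreducible threefold, on which $\Phi=-t^2$. They therefore meet $Q$ in a surface. Finally,
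\[
\cN'=\{n\in\bP(\fsl_3)\mid nM\in\cN\}
\]
is contained in $Q$. It is a smooth fourfold, being isomorphic to a general hyperplane section of $\cN$.

We apply Kleiman's transversality theorem \cite{kl} to the action of $SO(8)$ on $Q$. A general $\Pi\subset Q$ misses the two loci of dimension at most $2$ and is transverse to the two fourfolds. This proves (b). Since $e(m)=t^2$ on $\Pi$, it also shows that $Y_0=\Pi\cap\cN'=\Pi\cap\{t=\det=0\}$ is a smooth plane cubic.

Let $L_0$ be the common cokernel of $n$ and $m$ on $Y_0$. Its resolution $0\to\cO(-1)^3\to\cO^3\to L_0\to0$ on the plane gives $H^0(L_0)=A$ and $H^0(L_0(-1))=0$. By \eqref{xi} applied to $m$, the bundle $L_0(-1)$ has order exactly three. The scheme $Z$ is a hyperplane section of $B$ and a quadric section of $Y_0$. Hence $L_0^2(-Z)\cong L_0(-1)^2$ has no sections. A conic containing the image of $Z$ under $|L_0|$ must then contain the image of $Y_0$, which is a smooth cubic. This proves (c).
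\end{proof}

Fix such data. Then $B$ is a canonical curve of genus $4$, and the cubic surface $Y=\Pi\cap\{\det=0\}$ is integral. For nonzero $\alpha\in A^\vee$ and $a\in A$ we have:
\begin{equation}\label{fibres}
\begin{gathered}
\text{the linear spaces $\{\alpha n=0\}$ and $\{na=0\}$ in $\Pi$ have dimension at most $1$,}\\
\text{and each meets $B$ in a scheme of length at most $2$.}
\end{gathered}
\end{equation}
Indeed, they are contained in $Y$, and $B$ is a quadric section of $Y$ containing no line.

Put $m'=m-t$ and $I=\im n|_B\subset A\otimes\cO_B$. On $\Pi$ we have $\det m'=\det m-t\Phi=\det M\det n-cte(n)$. Hence $B$ is also cut out by $\det m'$ and $e(n)$.

By \eqref{gram} and (b), at each point of $B$ the endomorphism $m'|_I$ is nilpotent and nonzero. It follows that $m'$ has rank two along $B$: for $t\neq0$ it acts invertibly on $A/I$, and for $t=0$ it equals $m$. In fact $m'$ has rank at least two on all of $\Pi$. At a point of smaller rank, $m$ would have eigenvalues $t,t,0$. Then $\det n=\Phi(n)=0$, and the point would lie on $B$ because $c\ne0$.

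For $r\in\{n,m'\}$ let $\ell_r\subset I$ be the kernel of $r$ on $B$. Then $r$ induces an isomorphism $I/\ell_r\cong\ell_r\otimes\omega_B$, and we obtain an extension
\[
0\longrightarrow\cO_B\longrightarrow F_r:=I\otimes\ell_r^{-1}\longrightarrow\omega_B\longrightarrow0 .
\]
Let $x_r\in H^1(\omega_B^{-1})=H^0(\omega_B^2)^\vee$ be its class.

\begin{lem}\label{genus4}
For $r\in\{n,m'\}$ the following hold on $B$.
\begin{enumerate}[\rm(a)]
\item $H^0(\coker r)=A$ and $H^0(\ell_r^{-1})=A^\vee$. The bundle $\xi|_B$ has order three.
\item $I$ is stable.
\item $x_r$ is nondegenerate as a quadratic form on $H^0(\omega_B)$. Hence $h^0(F_r)=1$.
\item $H^0(F_{m'}\otimes\xi^{\pm1})=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Restrict the resolution $0\to\cO_\Pi(-1)^3\to\cO_\Pi^3\to\coker r\to0$, and that of the transpose, to the quadric $e(n)=0$. This gives the first assertions, and also $H^0(B,L(-1))=0$. So $\xi|_B$ is nontrivial.

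(b) The bundle $I^\vee$ has degree $6$ and is generated by $A^\vee\subset H^0(I^\vee)$. A quotient line bundle of degree at most $3$ has at most two sections. If there were one, some nonzero $\alpha\in A^\vee$ would be a section of its kernel. It would then vanish on a divisor of degree at least $3$, against \eqref{fibres}.

(c) On $B$, each entry of $\adj(r)$ is the product of a section $\alpha\in A^\vee$ of $\ell_r^{-1}$ and a section of $\ell_r\otimes\omega_B^2$. As $\alpha$ lifts to $I^\vee$, we have $x_r\cdot\alpha=0$. Thus $x_r$ annihilates all $2\times2$ minors of $r$. Also $x_r\ne0$ by (b).

These minors have no common zero in $\Pi$. By the Gulliksen--Neg\aa rd resolution \cite{gn}, they define a Gorenstein quotient of the coordinate ring of $\Pi$ with Hilbert function $(1,4,1)$. The form $x_r$ is its socle functional, so it is nondegenerate. (This is the dual Schur quadric of the cubic surface $\det r=0$; compare \cite{dk}.) The coboundary $H^0(\omega_B)\to H^1(\cO_B)$ is therefore bijective, and $h^0(F_r)=1$.

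(d) The two spaces have the same dimension, by Riemann--Roch and Serre duality. Put $\ell=\ell_{m'}$ and $L'=\coker m'\cong\ell\otimes\omega_B^2$. Comparing determinants gives $\ell^2\otimes\omega_B\cong L^{-1}$, so $F_{m'}\otimes\xi^{-1}\cong I\otimes L'$. By (a), its space of sections is the kernel of
\[
A\otimes A\longrightarrow H^0(L\otimes L').
\]
On $Z$ the quotients $L$ and $L'$ of $A\otimes\cO$ coincide. By Lemma~\ref{choice}(c), an element of the kernel therefore lies in $\wedge^2A=A^\vee$. As a linear form, it vanishes on $\im n\cap\im m'$, which is $\ell$ at a general point. By (a) it is zero.
\end{proof}

We now define
\[
\Lambda=\{(b,n,\beta)\mid n\in\widehat\Pi\},\qquad C=\tN\cap\Lambda,\qquad p\colon C\longrightarrow B .
\]
By Lemma~\ref{genus4}(a), $p$ is a connected \'etale triple cover, so $C$ has genus $10$. The coordinates $b$, $n$, $\beta$ span the three summands of
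\[
H^0(\omega_C)=H^0(\omega_B\otimes\xi^{-1})\oplus H^0(\omega_B)\oplus H^0(\omega_B\otimes\xi).
\]
Hence $C$ is canonically embedded in $\Lambda$.

Since $c\ne0$, the scheme $W\cap\Lambda\cap G^\circ$ is a $\bC^*$-bundle over $B$. It is a smooth surface, contained in $W^\circ$ by Lemma~\ref{choice}(b). Thus $h_0=(C,\Lambda)$ belongs to $\cH$. As $\Pi$ contains no matrix of rank one,
\begin{equation}\label{special}
n(P)=0\quad\text{for every special point $P\in W\cap\Lambda$.}
\end{equation}

\subsection{Proof of Proposition \ref{key}(i)}

Since $p^*\xi$ is trivial, $E=p^*I^\vee\cong p^*F_n$. By \eqref{gram} we have $\ker q=p^*\ell_{m'}$, so $E\otimes\eta\cong p^*F_{m'}$. Lemma~\ref{genus4} gives
\begin{equation}\label{one}
h^0(E\otimes\eta)=1.
\end{equation}
The bundles $I$, $I\otimes\xi$ and $I\otimes\xi^2$ are stable with distinct determinants, so $E$ is simple.

The eigenspaces of the group of $p$ on $H^0(E)$ are $H^0(F_n)=\bC v$ and the spaces $H^0(F_n\otimes\xi^{\pm1})$. The latter inject into the three-dimensional spaces $H^0(\omega_B\otimes\xi^{\pm1})$. The space $U=V^\vee=A^\vee\oplus A$ injects into $H^0(E)$, because no nonzero subspace $u\wedge U$ vanishes on $\Lambda$. Its two summands have distinct characters. We conclude that
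\[
H^0(E)=A^\vee\oplus A\oplus\bC v
\]
is the eigenspace decomposition. In particular $\eta\ne\cO_C$, by \eqref{one}.

\begin{lem}\label{petri}
The $27$-dimensional space $\Sym^2U\oplus vU$ maps isomorphically to $H^0(\Sym^2E)$.
\end{lem}

\begin{proof}
As $E$ is simple with determinant $\omega_C$, the target has dimension $27$. It suffices to prove injectivity on the eigenspaces
\[
\Sym^2A\oplus vA^\vee,\qquad\Sym^2A^\vee\oplus vA,\qquad A\otimes A^\vee .
\]
For the first two, reduce modulo $v$. A nontrivial relation would give a conic containing the image of $B$ under one of the nets $|\omega_B\otimes\xi^{\pm1}|$. The map onto this conic would have degree $3$, against \eqref{fibres}.

An element of the third space is a form $q_{M'}$. Put $t'=\frac12\tr(nM')$. If $q_{M'}$ vanishes along $C$, then $(nM'-t')n=0$ on $B$. Hence
\[
(nM'-t')n=e(n)R\quad\text{on }\Pi
\]
for a constant matrix $R$. On $Y$, multiplication on the left by $\beta$ gives $\beta R=0$. The rows $\beta$ span $A^\vee$, so $R=0$. Since $n$ is generically invertible on $\Pi$, it follows that $nM'$ is the scalar matrix $t'$. Taking determinants shows that $t'$ vanishes on $Y$. Therefore $t'=0$ and $M'=0$.
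\end{proof}

Consider the sequence $0\to E\otimes E^\vee\to E\otimes V\to T_G|_C\to0$. The map $H^1(E\otimes E^\vee)\to H^1(E)\otimes V$ is dual to
\[
U\otimes H^0(E)\longrightarrow H^0(E\otimes E)=H^0(\omega_C)\oplus H^0(\Sym^2E).
\]
This map is surjective, by Lemma~\ref{petri} and the surjectivity of $\wedge^2U\to H^0(\omega_C)$. Consequently
\[
H^0(T_G|_C)=\Hom(U,H^0(E))/\bC ,
\]
where $\bC$ is spanned by the inclusion.

Write $q=\sum u_i^2$. The vector field defined by $\psi\colon U\to H^0(E)$ is tangent to $W$ exactly when $\sum u_i\psi(u_i)$ vanishes on the line bundle $\ker q$. This means that it is a section of the subbundle $E\otimes\eta\subset\Sym^2E$. By \eqref{one}, it is then a multiple of $q$. By Lemma~\ref{petri}, the same identity holds in $\Sym^2U\oplus vU$. As $q$ is nondegenerate, $\psi$ maps $U$ to itself and belongs to $\fso(V)\oplus\bC$. This proves (i).

\subsection{Proof of Proposition \ref{key}(ii)}

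Choose Jordan bases locally on $B$. Their transition matrices $\exp(x_{ij}n+y_{ij}n^2)$ define classes
\[
x\in H^1(\omega_B^{-1}),\qquad y\in H^1(\omega_B^{-2}).
\]
Here $x=\pm x_n$, so $x$ is nondegenerate. The endomorphisms $\diag(1,0,-1)$ attached to two Jordan bases differ by $\pm(x_{ij}n+2y_{ij}n^2)$. Therefore
\begin{equation}\label{xy}
x\,n+2y\,n^2=0\quad\text{in }H^1(\cO_B)\otimes\End(A).
\end{equation}

For $z\in\fsl_3/\widehat\Pi$, let $u_z\in H^0(\omega_B)$ be the linear form on $\Pi$ polar to $z$ with respect to $Q$. Since $Q$ is smooth, $z\mapsto u_z$ is an isomorphism. We view $\fsl_3/\widehat\Pi$ as a subspace of $\wedge^2V/\widehat\Lambda$.

\begin{lem}\label{ext}
Up to a nonzero constant independent of $z$, the restriction of the extension \eqref{normal} to $z\otimes\omega_C$ has class $p^*(u_zy)$.
\end{lem}

\begin{proof}
Put $G'=G^\circ\cap\{\tr n=0\}$, which is smooth along $\tN$. There is an extension
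\begin{equation}\label{leaf}
0\longrightarrow\cO\longrightarrow N_{\tN/G'}\xrightarrow{\ de\ }\cO(2)\longrightarrow0 ,
\end{equation}
whose first term is generated by the vector field $\partial$ of the $\bC^*$-action.

We compute its class on the affine cones. There a tangent vector is determined by $(\dot n,\dot b)$, and $\partial=(0,b)$. The vectors tangent to $\tN$ are $([H,n],Hb)$ with $H\in\fsl_3$. In a Jordan basis, with elementary matrices $E_{ij}$, we have $n=E_{12}+E_{23}$ and $b=f_1$. The vector $\tau=(-E_{32},0)$ satisfies $de(\tau)=1$, and so splits \eqref{leaf}.

Under the infinitesimal action of $n$, the vector $\tau$ goes to $([E_{32},n],0)$, which is tangent to $\tN$. Under that of $n^2$ it goes to $(-E_{12},0)$. Taking $H=\frac13\diag(2,-1,-1)$, we see that this vector equals $\frac23\partial$ in the normal space. Hence \eqref{leaf} has class $\pm\frac23p^*y$ on $C$.

By transversality,
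\[
N_{C/G'}=N_{C/\tN}\oplus N_{C/G'\cap\Lambda}\cong\bigl((\fsl_3/\widehat\Pi)\otimes\omega_C\bigr)\oplus N_{\tN/G'}|_C .
\]
The preimage of $(\fsl_3/\widehat\Pi)\otimes\omega_C$ in $N_{C/W}$ is the kernel of $d\Phi$ on this bundle. On the first summand $de=0$, so $d\Phi=d(\Phi-ce)$ sends $z$ to $u_z$. On the second summand $d\Phi=c\,de$. The extension in the statement is thus the pullback of \eqref{leaf} by $-u_z/c$.
\end{proof}

Let $w\in H^0(\omega_C)$, and suppose that $\epsilon^\vee(w)=k\otimes P$ with $n(P)=0$. We allow this tensor to be zero. By \eqref{special}, both assertions of (ii) follow if we show that $w=0$.

By Lemma~\ref{ext}, the bilinear form
\[
H^0(\omega_B)\times H^0(\omega_C)\longrightarrow\bC,\qquad(u,w')\longmapsto\langle p^*y,\,uww'\rangle
\]
has rank at most one and vanishes for $w'\in H^0(\omega_B)$. The Serre pairing only involves the invariant part of $ww'$. Write $w=w_0+\alpha b+\beta a$ with $w_0\in H^0(\omega_B)$, $\alpha\in A^\vee$ and $a\in A$.

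Taking $w'\in H^0(\omega_B)$ shows that $w_0y$ annihilates all quadrics on $\Pi$, and in particular the entries of $n^2$. By \eqref{xy}, $w_0x$ annihilates the entries of $n$. Since $x$ is nondegenerate, $w_0=0$.

Next take $w'=\beta a'$ with $a'\in A$. On $C$ we have $b\beta=n^2$. By \eqref{xy}, the form becomes a nonzero multiple of
\[
(u,a')\longmapsto\langle x,\,u\cdot\alpha na'\rangle .
\]
Its rank is the dimension of the span of the entries of $\alpha n$. If $\alpha\ne0$, this is at least two by \eqref{fibres}. So $\alpha=0$. Taking $w'=\alpha'b$ gives $a=0$ in the same way. This completes the proof of Proposition~\ref{key}.

\subsection{Deforming the example}

We replace $\cH$ by a smooth irreducible open neighbourhood of $h_0$, of dimension $41$, on which $\epsilon$ is surjective and Proposition~\ref{key}(i) holds.

The tangent space of $\cH$ is $H^0(N_{C/W})$. The kernel of the Kodaira--Spencer map on it is $H^0(T_W|_C)$, which has dimension $15$. So $\mu$ has rank $26$, and the closure $\cD$ of its image is an irreducible divisor in $\cR_{10}$.

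We claim that for general $(C,\Lambda)\in\cH$ the space $\Lambda$ is everywhere transverse to both $W^\circ$ and $W_0$. Suppose this fails for one of them, say $\Sigma$. Consider the triples $(h,P,k)$ with $h=(C,\Lambda)$, $P\in\Sigma\cap\Lambda$, and $k$ a hyperplane containing $\Lambda$ and tangent to $\Sigma$ at $P$. Some irreducible family $J$ of such triples dominates $\cH$.

A first order motion of $P$ inside $\Sigma$ is annihilated by $k$. By generic smoothness, at a general point of $J$ the tensor $k\otimes P$ therefore annihilates $\im d\rho=\ker\epsilon$. In other words, $k\otimes P\in\im\epsilon^\vee$. Since $\epsilon$ has constant rank, this relation holds on the closure of $J$. That closure is proper over $\cH$, so it has a point over $h_0$. At this point $P$ is special, being a limit of special points. This contradicts Proposition~\ref{key}(ii) and proves the claim.

For general $(C,\Lambda)$, the preimage $\tS\subset\tW$ of $S$ is thus a smooth surface cut out by five hyperplanes. It is connected, with $\omega_{\tS}=\cO(1)$, and $\iota$ has $\deg W_0=20$ fixed points on it. The quotient $S$ is a complete intersection in $G$. Hence $\omega_S=\cO_S(1)$, $K_S^2=28$, $H^1(\cO_S)=0$ and $H^0(\omega_S)=\widehat\Lambda^\vee$. Finally, the sequence
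\[
0\longrightarrow\cO_S\longrightarrow\cO_S(C)\longrightarrow\cO_C\longrightarrow0
\]
shows that $|C|$ is a base point free pencil. This proves Theorem~\ref{thmA}.

\section{Proof of Theorem \ref{thmB}}\label{secB}

For general $(C,\Lambda)\in\cH$, the pencil $|C|$ gives an $\iota$-invariant fibration
\[
f\colon\tS\longrightarrow\bP^1
\]
in curves of genus $19$, with $\tC$ as a fibre. We have not shown that all its fibres are stable, or even reduced. We therefore work in a larger moduli stack.

For a curve $X$ with planar singularities, possibly non-reduced, let $\cT^1_X$ be its sheaf of first order deformations. If $X$ is given locally by $F(x,y)=0$, this sheaf is $\cO/(F,F_x,F_y)$. A superscript $+$ denotes invariants under an involution.

Let $\fR$ be the algebraic stack of pairs $(X,\iota)$, where $X$ is a projective curve of arithmetic genus $19$ with $H^0(\cO_X)=\bC$, and $\iota$ is an involution, such that:
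\begin{enumerate}[\rm(R1)]
\item $X$ is locally a plane curve, and $\omega_X$ is very ample;
\item $\iota$ has at most $20$ fixed points, and near each of them $X$ is given by an even equation in $\bC^2$ with $\iota=-1$;
\item $\cT^1_X$ is generated by its invariant sections, and $H^1(\cT^1_X)^+=0$.
\end{enumerate}
The obstructions to deforming $(X,\iota)$ lie in $H^1(\cT_X^1)^+$, and its first order deformations surject onto $H^0(\cT^1_X)^+$. Given the vanishing, the first condition in (R3) says that the total space of the equivariant versal family is smooth. All the conditions are open, and $\fR$ is smooth. By (R2), the involution of a smooth member has no fixed points.

\begin{lem}\label{inR}
Every fibre of $f$ belongs to $\fR$.
\end{lem}

\begin{proof}
Let $X$ be a fibre. In characteristic zero $f$ is cohomologically flat, so $h^0(\cO_X)=1$ and $h^0(\omega_X)^+=10$. The bundle $\omega_X$ is the restriction of the Pl\"ucker bundle of $\tW$, which gives (R1). Condition (R2) is clear. The sheaf $\cT^1_X$ is a quotient of $N_{X/\tS}$, which is equivariantly trivial. It remains to prove the vanishing in (R3).

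Let $\epsilon_X\colon T_\Lambda\bG\to H^1(N_{X/\tS})^+$ be the obstruction map, induced by the coboundary of
\[
0\longrightarrow N_{X/\tS}\longrightarrow N_{X/\tW}\longrightarrow N_{\tS/\tW}|_X\longrightarrow0 .
\]
Consider the semiregularity map $\sigma_X\colon H^1(N_{X/\tS})^+\to H^2(\cO_{\tS})^+$. It is dual to the restriction $H^0(\omega_S)\to H^0(\omega_X)^+$. The kernel of this restriction is $H^0(\omega_S(-C))$, which is zero because $C$ spans $\Lambda$. Thus $\sigma_X$ is an isomorphism.

The composition $\sigma_X\circ\epsilon_X$ is the obstruction to deforming the line bundle $\cO_{\tS}(X)$ (see \cite{bl}), so it does not depend on the fibre. For $X=\tC$ it is surjective, since $\epsilon$ is. Hence $\epsilon_X$ is surjective for every $X$, and the map $H^1(N_{X/\tS})^+\to H^1(N_{X/\tW})^+$ is zero. The surjection $H^1(N_{X/\tS})^+\to H^1(\cT^1_X)^+$ factors through this map, so its target vanishes.
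\end{proof}

We obtain a morphism $\gamma\colon\bP^1\to\fR$, and we replace $\fR$ by the connected component containing its image. Let $\fR'\subset\fR$ be the open substack of curves that are smooth or whose singular locus is a single $\iota$-orbit of nodes.

\begin{lem}\label{codim2}
The complement of $\fR'$ has codimension at least two in $\fR$.
\end{lem}

\begin{proof}
Let $X$ be a general member of an irreducible divisor of singular curves in a versal family. Let $z$ be a singular point of $X$, of multiplicity $\nu$. By generic smoothness applied to the multiplicity strata, $z$ can be followed with constant multiplicity along any arc in the divisor. The tangent hyperplane to the divisor therefore maps into $\fm_z^{\nu}\cT^1_X$. We deduce that the map
\begin{equation}\label{rankone}
H^0(\cT^1_X)^+\longrightarrow\prod_{z\in\operatorname{Sing}X}\cT^1_X/\fm_z^{\nu(z)}\cT^1_X
\end{equation}
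has rank at most one.

\emph{Suppose first that $X_{red}$ is singular at a point $z$.} Write the local equation as $F=F_{red}h$. The class of $h$ in $\cT^1_X$ is supported at $z$, and $h$ has order at most $\nu-2$. If $z$ is fixed, we choose the two factors even or odd. If they are odd, then $F_{red}$ has order at least $3$, and we replace $h$ by $xh$, which is even and still has order at most $\nu-2$.

In every case we get an invariant global section of $\cT_X^1$ supported on $\{z,\iota z\}$. Its image under \eqref{rankone} is nonzero, because $(F,F_x,F_y)\subset\fm_z^{\nu-1}$. So all invariant sections vanish at any other singular point of $X$. By (R3) there is no other singular point, and $X$ is reduced.

If $z\ne\iota z$, then \eqref{rankone} shows that $\cT^1_{X,z}$ has length one, so $z$ is a node. If $z=\iota z$, the versal family maps submersively to the equivariant deformation space of the singularity. The fixed point persists along a smooth hypersurface of that space. Adding a general quadratic form to $F$ shows that it is a node at the general point of this hypersurface. In both cases $X\in\fR'$.

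\emph{Suppose now that $T=X_{red}$ is smooth}, so that $X=kT$ with $k\ge2$. We have $\cT^1_X|_T\cong N^k$, where $N^{-1}$ is the conormal line bundle of $T$ in $X$. By (R3) and \eqref{rankone}, this bundle has a nowhere vanishing invariant section. Thus $\deg N=0$ and $H^1(\cO_T)^+=0$.

The first equality gives $k(g(T)-1)=18$. The second shows that $\iota$ is a hyperelliptic involution of $T$, with $2g(T)+2$ fixed points. By (R2), $k$ is even and $g(T)\le9$. Hence $g(T)$ is $2$ or $4$. But $\omega_X|_T$ is very ample of degree $2g(T)-2$. It cannot be the canonical bundle of the hyperelliptic curve $T$, so it has $g(T)-1\le3$ sections. This is impossible, because no smooth plane curve has genus $2$ or $4$.
\end{proof}

The members of $\fR'$ are admissible covers. Their dualizing sheaves are very ample, so they cannot be disconnected by removing one or two nodes. Hence the only boundary divisors that meet $\fR'$ are $\Delta_0'$ and $\Delta_0^{ram}$.

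By Lemma~\ref{codim2} and the smoothness of $\fR$, line bundles and their sections extend uniquely from $\fR'$ to $\fR$. Taking degrees along $\gamma$ then defines a linear form $\phi$ on $\Pic(\ocR_{10})_\bQ$. We compute it as follows.
\begin{itemize}
\item The class $\lambda$ extends as the determinant of the invariant Hodge bundle. So $\phi(\lambda)=\chi(\cO_S)+9=20$.
\item The class $\delta_0^{ram}$ extends as the divisor of curves with a fixed point. It has one local branch $F(0,0)=0$ for each fixed point, and $\gamma$ is transverse to these branches because $\tS$ is smooth. So $\phi(\delta_0^{ram})=20$.
\item By Mumford's formula, $2(12\lambda-\delta_0'-2\delta_0^{ram})$ extends as the self-intersection of the relative dualizing sheaf. Its degree is $(K_{\tS}+2\tC)^2=56+4\cdot36=200$. So $\phi(\delta_0')=100$.
\end{itemize}
The other boundary classes have degree zero. Therefore
\begin{equation}\label{phi}
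\phi\bigl(a\lambda-b_0'\delta_0'-b_0''\delta_0''-b_0^{ram}\delta_0^{ram}-\cdots\bigr)=20\,(a-5b_0'-b_0^{ram}).
\end{equation}

Our pencils sweep out $\cD$, so $\phi$ is non-negative on every prime divisor other than the closure $\overline\cD$. The next two lemmas treat this last divisor.

\begin{lem}\label{bound}
We have $\phi(\overline\cD)\ge-7$.
\end{lem}

\begin{proof}
Put $d=\phi(\overline\cD)$. This is an integer, since the closure of $\cD$ in $\fR$ is a Cartier divisor. We may assume that $(C,\eta)$ is a smooth point of $\cD$.

By relative duality, the pullback by $\gamma$ of the cotangent complex of $\fR$ is $Rf_*(\Omega_f\otimes\omega_f)^+$. The differential of a local equation of the divisor defines a morphism from $\cO_{\bP^1}(-d)$ to this complex, which is nonzero at $(C,\eta)$. Composing with $\Omega_f\to\omega_f$, we get a nonzero section of $\omega_f^2\otimes f^*\cO(d)$. As $K_{\tS}$ is ample,
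\[
0\le K_{\tS}\cdot\bigl(2K_{\tS}+(4+d)\tC\bigr)=112+36(4+d).
\]
Hence $d\ge-7$.
\end{proof}

\begin{lem}\label{div}
The integer $\phi(\overline\cD)$ is divisible by $10$.
\end{lem}

\begin{proof}
Write the class of $\overline\cD$ as in \eqref{phi}. This divisor is Cartier on the rigidified stack of admissible covers, so it has integral degree on every morphism from $\bP^1$ to that stack. We use three test curves, none of which meets a boundary divisor other than $\Delta_0'$ and $\Delta_0^{ram}$. Fix a smooth curve of genus $7$ with a connected \'etale double cover.

\begin{enumerate}[(1)]
\item Attach to it the universal curve over $\ocM_{0,4}$ along its four sections, with the trivial double cover on the moving part. Then $\lambda$, $\delta_0'$, $\delta_0^{ram}$ have degrees $0$, $3-4$, $0$. So $b_0'\in\bZ$.

\item Attach instead a general pencil of plane cubics along three base points, again with the trivial cover. The degrees are $1$, $12-3$, $0$. So $a\in\bZ$.

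\item Take nine copies of the universal curve over $\ocM_{0,4}$, indexed by $\bZ/9$. Glue their sections in pairs so that copy $i$ meets copies $i\pm1$ and $i\pm2$. This is a family of stable curves of genus $10$. Locally on the base, the universal curve has a double cover branched along the four sections, unique up to its involution. Using the same cover on all nine copies, we obtain admissible covers that glue to a morphism to the rigidified stack.

The $18$ permanent nodes are of type $\Delta_0^{ram}$, and the $27$ nodes of the singular fibres of the copies are of type $\Delta_0'$. Thus $\lambda$ has degree $0$ and $\delta_0'$ has degree $27$. The class $\delta_0$ has degree $27-36$, so $\delta_0^{ram}$ has degree $-18$. Hence $18b_0^{ram}\in\bZ$.
\end{enumerate}
By \eqref{phi}, $9\phi(\overline\cD)=10\,(18a-90b_0'-18b_0^{ram})$ is divisible by $10$, and the lemma follows.
\end{proof}

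Lemmas~\ref{bound} and~\ref{div} give $\phi(\overline\cD)\ge0$. So $\phi$ is non-negative on all effective divisors, and by \eqref{phi} this is the inequality of Theorem~\ref{thmB}.

Finally, suppose that $\ocR_{10}$ were of general type. Then its canonical class would be big, so $K_{\ocR_{10}}-\varepsilon\lambda$ would be effective for some rational $\varepsilon>0$. But \eqref{can} and \eqref{phi} give
\[
\phi\bigl(K_{\ocR_{10}}-\varepsilon\lambda\bigr)=20\,(13-\varepsilon-5\cdot2-3)=-20\varepsilon<0 .
\]
This contradiction completes the proof of Theorem~\ref{thmB}.

\begin{rem}
Let $\mathcal K$ be the pullback to $\ocR_{10}$ of the K3 divisor. Since $\phi(\mathcal K)=0$, the same argument shows that $K_{\ocR_{10}}+s\mathcal K$ is not big for any $s\in\bQ$.
\end{rem}

\end{document}
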